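\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Poisson summation and Eichler--Selberg type relations]{Poisson summation on Lorentzian lattices and Eichler--Selberg type relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Males' vector-valued Eichler--Selberg type relations for even lattices of signature $(1,1)$. We sum one explicit integral over the lattice, and the sum is modular by Poisson summation. Moving the path of integration across a simple pole splits this sum into an indefinite theta series and the non-holomorphic part of a Rankin--Cohen bracket. No theta lift, holomorphic projection, or hypergeometric identity is needed. The same integral yields the corresponding relations for mock theta functions of weight $\frac12$.
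\end{abstract}

\maketitle

\section{Introduction}

The class number relations of Kronecker and Hurwitz, and those that come from the Eichler--Selberg trace formula, share a common shape. The Rankin--Cohen bracket of a mock modular form of weight $\frac32$ with a unary theta function becomes modular (quasimodular in weight $2$) once an indefinite theta series is added. Mertens proved a family of such relations conjectured by Cohen \cite{Coh} by means of Appell--Lerch sums \cite{Mer1}, and then treated the general scalar-valued case \cite{Mer2}. Building on work of Bruinier and Schwagenscheidt \cite{BS}, Males \cite[Theorem 1.1]{Mal} obtained a vector-valued version for every even lattice of signature $(1,1)$.

We know of two methods that have been carried out for general relations of this kind. Males evaluates a regularised theta lift twice and then applies Serre duality. One evaluation unfolds against Maass--Poincar\'e series and leads to a Gauss hypergeometric function, and the other uses raising operators and Stokes' theorem. Mertens \cite[Sections 4 and 5]{Mer2} computes a holomorphic projection. This produces a double sum, which he reduces with the Pfaff--Saalsch\"utz identity. The constant term of the shadow requires a separate calculation, and convergence is deduced from the theory of Pell's equation. Holomorphic projection was developed for vector-valued forms in \cite{IRR}, and it is the method of the recent papers \cite{BGKR,ORR1,ORR2,Wan}.

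The purpose of this paper is to give a direct proof, whose analytic content is one residue and the Poisson summation formula. Write $\tau=u+iv\in\HH$, $e(t)\coloneqq e^{2\pi it}$, and $q^m\coloneqq e(m\tau)$. Let $(L,Q)$ be an even lattice of signature $(1,1)$ with dual $L'$, and put $L^-\coloneqq(L,-Q)$. Let $w$ be a special point, that is, a rational positive line in $L\otimes\R$, and set $P\coloneqq L\cap w$ and $N\coloneqq L\cap w^\perp$. We use linear coordinates $X=(x,y)$ on $L\otimes\R=w\oplus w^\perp$ in which the two projections of $X$ satisfy
\[
Q(X_w)=x^2,\qquad Q(X_{w^\perp})=-y^2.
\]
Let $\G_P$ be any harmonic Maass form of weight $\frac32$ for the Weil representation $\rho_{P^-}$ with $\xi_{\frac32}\G_P=\Theta_P$, and let $\G_P^+$ be its holomorphic part. A superscript $L$ denotes the trace from $P\oplus N$ to $L$. These notions are recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
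Let $j>0$ be an integer and $C_j\coloneqq 4^{1-j}\binom{2j}{j}\pi$. Then
\begin{equation}\label{eq:main}
\left[\G_P^+,\Theta_{N^-}\right]_j^L-C_j\sum_{m>0}\sum_{\substack{X\in L'\\Q(X)=-m}}\left(\sqrt{|Q(X_{w^\perp})|}-\sqrt{|Q(X_w)|}\right)^{2j+1}q^m\,\e_X
\end{equation}
is holomorphic on $\HH$ and transforms with weight $2j+2$ for $\rho_{L^-}$. It is a holomorphic modular form if the bracket is bounded at $i\infty$, in particular if $\G_P^+$ is. Otherwise it is a weakly holomorphic modular form with the same principal part as the bracket.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item This is \cite[Theorem 1.1]{Mal}, with the trace and the basis vectors $\e_X$ written out and the signs corrected. The statement there is printed with $\rho_L$, $Q(X)=m$, and $+C_j$, for the same number $C_j$. However, the $\e_\mu$-component of the bracket has its exponents in $\Z-Q(\mu)$, which forces the dual representation and $Q(X)=-m$. The proof in \cite{Mal} accordingly sums over negative vectors and takes a difference.

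\item The condition at $i\infty$ is implicit in \cite{Mal}, where it is a hypothesis of the form of Serre duality that is applied. It cannot be dropped. Indeed, one may add any weakly holomorphic form to $\G_P$, and for $L=P\oplus N$ a leading term $q^{-n}\e_\mu$ of $\G_P^+$ with $n>0$ gives rise to the term $4^{-j}\binom{2j}{j}n^jq^{-n}\e_\mu\otimes\e_0$ in \eqref{eq:main}.
\end{enumerate}
\end{remarks}

The proof rests on the integral
\begin{equation}\label{eq:contour}
q^{y^2-x^2}\int_{\im s=\frac{x+y}{2}}\frac{(y+is)^{2j+1}}{s-ix}\,e^{-4\pi v(s^2+x^2)}\,ds.
\end{equation}
On the line indicated, it is the Fourier transform of a function that visibly has weight $2j+2$, so that its sum over $L'$ is modular. On the real line, its even part in $x$ is a constant multiple of the general term of $[\G_P-\G_P^+,\Theta_{N^-}]_j$. The pole lies between the two lines exactly when $x$ lies between $0$ and $y$, and the residue is $(y-x)^{2j+1}$. This accounts for the series in \eqref{eq:main}.

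Several of the ingredients have a history. Completing an indefinite theta series and proving its modularity by Poisson summation is the method of Zwegers \cite{Zwe}, and series with polynomial factors were completed by R\"ohrig and Zwegers \cite{RZ}. Cancelling the non-holomorphic part of a bracket against that of such a completion is the strategy of \cite{Mer1} for class numbers. Gaussian integrals with a simple pole represent error functions in \cite{Zwe,ABMP}, and partial Fourier transforms are a standard tool for theta functions, see \cite[Section 5]{Bor}. The closest relative of our kernel is due to Eguchi and Sugawara \cite{ES}, who wrote completed Appell--Lerch sums as lattice sums of a Gaussian divided by a linear form. What we add is the observation that the single integral \eqref{eq:contour} produces both the bracket and the correction term, for every $j>0$ and whether or not $L$ is isotropic.

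The odd part of \eqref{eq:contour} gives the analogue in weight $\frac12$, which was suggested without proof in a remark in \cite{Mal}. The scalar-valued case is in \cite{Mer2}, and vector-valued examples are in \cite{ORR2}. Let $\Theta_P^*$ and $\Theta_{N^-}^*$ be the unary theta functions of weight $\frac32$, and let $\mathcal F_P$ be a harmonic Maass form of weight $\frac12$ for $\rho_{P^-}$ with $\xi_{\frac12}\mathcal F_P=\Theta_P^*$.

\begin{theorem}\label{thm:half}
For every integer $j>0$ the function
\[
\left[\mathcal F_P^+,\Theta_{N^-}^*\right]_j^L-\frac{C_j}{8\pi}\sum_{\substack{X=(x,y)\in L'\\|y|>|x|}}\sgn(xy)\left(|y|-|x|\right)^{2j+1}q^{y^2-x^2}\e_X
\]
is a weakly holomorphic modular form of weight $2j+2$ for $\rho_{L^-}$, with the same principal part as the bracket.
\end{theorem}

A classical example illustrates the normalisation in Theorem \ref{thm:main}. Take $L=\Z^2$ with $Q(X_1,X_2)=X_1X_2$ and $w=\R(1,1)$. By Zagier \cite{Zag} we may choose $\G_P^+=-8\pi\sum_{n\ge0}H(n)q^{n/4}\e_{n/2}$, where $H(n)$ is the Hurwitz class number and $H(0)=-\frac1{12}$. For $j=1$ the function \eqref{eq:main} is
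\[
4\pi\sum_{m\ge1}\Bigg(\sum_{r^2\le 4m}\left(m-r^2\right)H\left(4m-r^2\right)-\sum_{d\mid m}\min\left(d,\frac md\right)^3\Bigg)q^m.
\]
It is a cusp form of weight $4$ for $\mathrm{SL}_2(\Z)$, and so all of its coefficients vanish.

\subsection*{Outline}
Section \ref{sec:prelim} fixes notation and states the standard facts that we use. In Section \ref{sec:kernel} we move the contour in \eqref{eq:contour} and apply Poisson summation. Both theorems are deduced in Section \ref{sec:relations}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Weil representation}
Let $(M,Q)$ be an even lattice of signature $(n_+,n_-)$, with bilinear form normalised by $(X,X)=2Q(X)$. For $X\in M'$ let $\e_X$ be the basis vector of $\C[M'/M]$ attached to $X+M$. The standard generators of $\mathrm{Mp}_2(\Z)$ act in the Weil representation by
\[
\rho_M(T)\e_\mu=e(Q(\mu))\e_\mu,\qquad
\rho_M(S)\e_\mu=\frac{e\left(\frac{n_--n_+}{8}\right)}{\sqrt{|M'/M|}}\sum_{\nu\in M'/M}e(-(\mu,\nu))\e_\nu.
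\]
A function $f\colon\HH\to\C[M'/M]$ \emph{transforms with weight $\kappa$ for $\rho_M$} if $f(\tau+1)=\rho_M(T)f(\tau)$ and $f(-1/\tau)=\tau^\kappa\rho_M(S)f(\tau)$.

For a sublattice $K\subset M$ of finite index, the trace $f\mapsto f^M$ is the linear map $\C[K'/K]\to\C[M'/M]$ that sends $\e_X$ to $\e_X$ if $X\in M'$, and to $0$ otherwise. It intertwines $\rho_K$ and $\rho_M$, see \cite[Section 3]{BY}. For $T$ this is clear. For $S$ it holds because $|K'/K|=[M:K]^2|M'/M|$, while $\sum_{Y\in M/K}e((X,Y))$ equals $[M:K]$ for $X\in M'$ and vanishes for the other $X\in K'$.

\subsection{Theta functions}
The coordinates $x$ and $y$ identify $P'$ and $N'$ with lattices in $\R$, and we have $L'\subset P'\oplus N'$. The series
\[
\Theta_P(\tau)\coloneqq\sum_{x\in P'}q^{x^2}\e_x,\qquad
\Theta_P^*(\tau)\coloneqq\sum_{x\in P'}x\,q^{x^2}\e_x
\]
are holomorphic modular forms for $\rho_P$ of weights $\frac12$ and $\frac32$. The same sums over $y\in N'$ define the forms $\Theta_{N^-}$ and $\Theta_{N^-}^*$ for $\rho_{N^-}$.

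\subsection{Harmonic Maass forms}
Let $\xi_\kappa f\coloneqq2iv^\kappa\overline{\partial f/\partial\overline\tau}$. A harmonic Maass form of weight $\kappa$ for $\rho_M$ is a smooth function $f$ that transforms with weight $\kappa$ for $\rho_M$, has at most linear exponential growth at $i\infty$, and for which $\xi_\kappa f$ is holomorphic \cite[Section 3]{BF}. We only need $\kappa\in\{\frac12,\frac32\}$ and $\xi_\kappa f=\sum_{n\ge0}c(n)q^n$ with real vectors $c(n)$, where $c(0)=0$ if $\kappa=\frac12$. Then $f=f^++f^-$, where the holomorphic part $f^+$ is a $q$-series with finitely many negative exponents and
\begin{equation}\label{eq:minus}
f^-(\tau)=-\sum_{n\ge0}c(n)\,q^{-n}\int_v^\infty e^{-4\pi nt}\,t^{-\kappa}\,dt.
\end{equation}

\subsection{Rankin--Cohen brackets}
Let $D\coloneqq\frac1{2\pi i}\frac{\partial}{\partial\tau}$. In weights $(\kappa,\ell)$, the $j$-th bracket of two smooth functions is
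\[
[f,g]_j\coloneqq\sum_{r=0}^j(-1)^r\binom{\kappa+j-1}{j-r}\binom{\ell+j-1}{r}D^rf\otimes D^{j-r}g.
\]
If $f$ and $g$ transform with weights $\kappa$ and $\ell$ for $\rho_{M_1}$ and $\rho_{M_2}$, then $[f,g]_j$ transforms with weight $\kappa+\ell+2j$ for $\rho_{M_1\oplus M_2}$ \cite[Theorem 7.1]{Coh}. This is a formal consequence of the chain rule and does not require holomorphy.

Put $\beta_j\coloneqq4^{-j}\binom{2j}{j}$, so that $C_j=4\pi\beta_j$. As noted in \cite[Section 5]{Mer2}, the formula $\Gamma(n+\frac12)=\sqrt\pi\,(2n)!/(4^nn!)$ gives
\[
\binom{j+\frac12}{j-r}\binom{j-\frac12}{r}=\beta_j\binom{2j+1}{2r+1}.
\]
For real $s$ and $y$, the binomial theorem therefore shows that
\begin{align}
\big[s\,q^{s^2},q^{y^2}\big]_j&=\beta_j\im\left((y+is)^{2j+1}\right)q^{s^2+y^2}&&\text{in weights }\left(\tfrac32,\tfrac12\right),\label{eq:im}\\
\big[q^{s^2},y\,q^{y^2}\big]_j&=\beta_j\re\left((y+is)^{2j+1}\right)q^{s^2+y^2}&&\text{in weights }\left(\tfrac12,\tfrac32\right).\label{eq:re}
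\end{align}

\section{The theta kernel}\label{sec:kernel}

Fix an integer $j>0$. For $(a,t)\in\R^2\setminus\{0\}$ put
\[
F_\tau(a,t)\coloneqq\frac1z\left(\frac{i\overline z}{2v}\right)^{2j+1}e^{-\pi|z|^2/v},\qquad z\coloneqq a\tau+t,
\]
and let $F_\tau(0,0)\coloneqq0$. This function has Gaussian decay, and it is continuous because $j>0$. Replacing $(z,v)$ by $(z/\tau,v/|\tau|^2)$ fixes $|z|^2/v$ and multiplies each of $1/z$ and $\overline z/v$ by $\tau$. Hence
\begin{equation}\label{eq:cov}
F_{\tau+1}(a,t)=F_\tau(a,t+a),\qquad F_{-1/\tau}(a,t)=\tau^{2j+2}F_\tau(t,-a).
\end{equation}
For $X=(x,y)$ we write $a\coloneqq y-x$ and $b\coloneqq y+x$, so that $Q(X)=-ab$. Our kernel is the bounded continuous function
\begin{equation}\label{eq:phi}
\varphi_\tau(X)=\varphi_\tau(x,y)\coloneqq\int_\R F_\tau(a,t)\,e(-bt)\,dt.
\end{equation}

\subsection{Moving the contour}
Let $\lambda(X)\coloneqq\max(|y|-|x|,0)^{2j+1}$ and $\|X\|\coloneqq|x|+|y|$. If $m=y^2-x^2$ is positive, then $|y|-|x|=m/\|X\|$, and so
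\begin{equation}\label{eq:decay}
\lambda(X)\,|q^m|=\frac{m^{2j+1}e^{-2\pi mv}}{\|X\|^{2j+1}}\ll_j\left(v\|X\|\right)^{-2j-1}.
\end{equation}
Since $2j+1>2$, the series
\[
\Lambda(\tau)\coloneqq\sum_{X\in L'}\lambda(X)\,q^{y^2-x^2}\e_X
\]
converges absolutely and locally uniformly, and is holomorphic on $\HH$. It is the double sum in \eqref{eq:main}.

\begin{proposition}\label{prop:shift}
For $x\notin\{0,y\}$ we have
\begin{equation}\label{eq:shift}
\varphi_\tau(X)=q^{y^2-x^2}\left(\int_\R\frac{(y+is)^{2j+1}}{s-ix}\,e^{-4\pi v(s^2+x^2)}\,ds-2\pi i\,\mathbf 1_{xy>0}\,\lambda(X)\right).
\end{equation}
For fixed $\tau$ we have $\varphi_\tau(X)\ll(1+\|X\|)^{-2j-1}$ on all of $\R^2$.
\end{proposition}

\begin{proof}
In \eqref{eq:phi} substitute $z=a\tau+t=2v(s-ix)$. As $t$ runs through $\R$, the variable $s$ runs through the line $\im s=x+\frac a2=\frac{x+y}2$. We have $dt/z=ds/(s-ix)$ and $\overline z=z-2iva=2v(s-iy)$. Thus $i\overline z/(2v)=y+is$, and
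\begin{align*}
-\frac{\pi|z|^2}{v}-2\pi ibt&=-4\pi v(s-ix)(s-iy+ib)+2\pi iab\tau\\
&=-4\pi v(s^2+x^2)+2\pi i(y^2-x^2)\tau.
\end{align*}
So $\varphi_\tau(X)$ is equal to \eqref{eq:contour}.

The integrand has Gaussian decay in horizontal strips, and we move the path to $\R$. The only pole is $s=ix$, with residue $(y-x)^{2j+1}$. It is crossed when $0<x<y$, where it contributes $-2\pi i(y-x)^{2j+1}$, and when $y<x<0$, where it contributes $2\pi i(y-x)^{2j+1}$. Each contribution equals $-2\pi i\lambda(X)$, and \eqref{eq:shift} follows.

To bound the integral in \eqref{eq:shift}, move it away from the pole to the line $\im s=-\sgn(x)$, on which $|s-ix|\ge1$. Its product with $q^{y^2-x^2}$ is then seen to be $O((1+|y|)^{2j+1}e^{-2\pi v(x^2+y^2)})$. The other term is bounded by \eqref{eq:decay}. The resulting estimate extends to the lines $x=0$ and $x=y$ by continuity.
\end{proof}

\subsection{Poisson summation}
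We use the summation formula for a continuous function on $\R^2$ which, together with its Fourier transform, is $O((1+\|X\|)^{-2-\delta})$ for some $\delta>0$ \cite[Chapter VII, Corollary 2.6]{SW}.

\begin{proposition}\label{prop:modular}
The absolutely convergent series
\[
\Phi(\tau)\coloneqq\sum_{X\in L'}\varphi_\tau(x,y)\,\e_X,\qquad
\widetilde\Phi(\tau)\coloneqq\sum_{X\in L'}\varphi_\tau(-x,y)\,\e_X
\]
transform with weight $2j+2$ for $\rho_{L^-}$.
\end{proposition}

\begin{proof}
The sign of the coordinate $x$ was chosen arbitrarily, so it suffices to treat $\Phi$. The first identity in \eqref{eq:cov} gives $\varphi_{\tau+1}(X)=e(-Q(X))\varphi_\tau(X)$, which is the transformation law under $T$.

For $S$, note that $(X,X_1)=-ab_1-a_1b$, where $a_1,b_1$ are the coordinates of $X_1$. By Proposition \ref{prop:shift}, the function $\varphi_\tau$ is integrable over $\R^2$ and over every line. Fourier inversion in $b$, followed by the second identity in \eqref{eq:cov}, gives
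\begin{align*}
\iint_{\R^2}\varphi_\tau(X)\,e((X,X_1))\,db\,da
&=\int_\R F_\tau(a,-a_1)\,e(-ab_1)\,da\\
&=\tau^{-2j-2}\int_\R F_{-1/\tau}(a_1,a)\,e(-ab_1)\,da\\
&=\tau^{-2j-2}\varphi_{-1/\tau}(X_1).
\end{align*}
In particular, $\varphi_\tau$ and its Fourier transform are both $O((1+\|X\|)^{-3})$. The bilinear form has determinant $-1$ in the coordinates $(a,b)$, so $L'$ has covolume $|L'/L|^{-1/2}$ for the measure $da\,db$. For $\nu\in L'$, Poisson summation over $L'$ now yields
\[
\frac1{\sqrt{|L'/L|}}\sum_{X\in L'}e((X,\nu))\,\varphi_\tau(X)=\tau^{-2j-2}\sum_{X_1\in L+\nu}\varphi_{-1/\tau}(X_1).
\]
This is the $\e_\nu$-component of $\rho_{L^-}(S)\Phi(\tau)=\tau^{-2j-2}\Phi(-1/\tau)$.
\end{proof}

\section{Eichler--Selberg type relations}\label{sec:relations}

It remains to recognise the integral in \eqref{eq:shift} as a term of a Rankin--Cohen bracket.

\begin{proof}[Proof of Theorem \ref{thm:main}]
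Insert $t^{-3/2}=16\pi\int_\R s^2e^{-4\pi ts^2}ds$ into \eqref{eq:minus} and integrate over $t$. Since $e^{-4\pi vn}=e(n\tau-n\overline\tau)$, we obtain
\[
\G_P^-(\tau)=-4\sum_{x\in P'}\int_\R\frac{s^2}{s^2+x^2}\,q^{s^2}e\left(-(s^2+x^2)\overline\tau\right)ds\;\e_x.
\]
The integrand is bounded by $e^{-2\pi v(2s^2+x^2)}$, and $D$ multiplies it by $s^2$. We may therefore take the bracket under the sum and the integral, treating the antiholomorphic factor as a constant. The trace retains the pairs $(x,y)$ that lie in $L'$, and so \eqref{eq:im} gives
\begin{equation}\label{eq:bracket}
\left[\G_P^-,\Theta_{N^-}\right]_j^L=-4\beta_j\sum_{X\in L'}I_v(X)\,q^{y^2-x^2}\e_X,
\end{equation}
where
\[
I_v(X)\coloneqq\int_\R\frac{s\im\left((y+is)^{2j+1}\right)}{s^2+x^2}\,e^{-4\pi v(s^2+x^2)}\,ds.
\]
The numerator is a polynomial divisible by $s^2$, so $I_v$ is continuous on $\R^2$ by dominated convergence.

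Now add the formulas \eqref{eq:shift} for $(x,y)$ and $(-x,y)$. We have $\frac1{s-ix}+\frac1{s+ix}=\frac{2s}{s^2+x^2}$, and the real part of $(y+is)^{2j+1}$ does not contribute because it is even in $s$. Hence
\[
\varphi_\tau(x,y)+\varphi_\tau(-x,y)=2i\left(I_v(X)-\pi\lambda(X)\right)q^{y^2-x^2}
\]
for $x\notin\{0,\pm y\}$, and by continuity for all $X$. Summing over $L'$ and comparing with \eqref{eq:bracket}, we find that $2i\beta_j(\Phi+\widetilde\Phi)=[\G_P^-,\Theta_{N^-}]_j^L+C_j\Lambda$. Equivalently,
\[
\left[\G_P^+,\Theta_{N^-}\right]_j^L-C_j\Lambda=\left[\G_P,\Theta_{N^-}\right]_j^L-2i\beta_j\big(\Phi+\widetilde\Phi\big).
\]
The left-hand side is the function \eqref{eq:main}, and it is holomorphic on $\HH$. The right-hand side transforms with weight $2j+2$ for $\rho_{L^-}$, by Section \ref{sec:prelim} and Proposition \ref{prop:modular}. The assertions about the cusp follow because $\Lambda$ contains only positive powers of $q$.
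\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
This time we insert $t^{-1/2}=2\int_\R e^{-4\pi ts^2}ds$ into \eqref{eq:minus}, which gives
\[
\mathcal F_P^-(\tau)=-\frac1{2\pi}\sum_{x\in P'\setminus\{0\}}\int_\R\frac{x}{s^2+x^2}\,q^{s^2}e\left(-(s^2+x^2)\overline\tau\right)ds\;\e_x.
\]
By \eqref{eq:re} we have $[\mathcal F_P^-,\Theta_{N^-}^*]_j^L=-\frac{\beta_j}{2\pi}\sum_{X\in L'}I_v^*(X)q^{y^2-x^2}\e_X$, where
\[
I_v^*(X)\coloneqq\int_\R\frac{x\re\left((y+is)^{2j+1}\right)}{s^2+x^2}\,e^{-4\pi v(s^2+x^2)}\,ds
\]
is zero for $x=0$ and continuous for $x\ne0$. Subtracting the two formulas \eqref{eq:shift} and using $\frac1{s-ix}-\frac1{s+ix}=\frac{2ix}{s^2+x^2}$, we obtain
\[
\varphi_\tau(x,y)-\varphi_\tau(-x,y)=2i\left(I_v^*(X)-\pi\sgn(xy)\lambda(X)\right)q^{y^2-x^2}.
\]
This holds for all $x\neq0$ by continuity, and both sides vanish for $x=0$. Since $C_j/(8\pi)=\beta_j/2$, the function in the theorem equals
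\[
\left[\mathcal F_P,\Theta_{N^-}^*\right]_j^L-\frac{i\beta_j}{4\pi}\big(\Phi-\widetilde\Phi\big),
\]
and so it transforms with weight $2j+2$ for $\rho_{L^-}$. By \eqref{eq:decay} it is holomorphic on $\HH$, and it differs from $[\mathcal F_P^+,\Theta_{N^-}^*]_j^L$ only in positive powers of $q$.
\end{proof}

\end{document}
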